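\documentclass[12pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{shuffle}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\theoremstyle{plain}
\newtheorem{thm}[defn]{Theorem}
\newtheorem{prop}[defn]{Proposition}
\newtheorem{lem}[defn]{Lemma}
\newtheorem{cor}[defn]{Corollary}
\theoremstyle{remark}
\newtheorem{rk}[defn]{Remark}

\def\bR{\mathbb{R}}\def\bZ{\mathbb{Z}}\def\bN{\mathbb{N}}\def\bA{\mathbb{A}}
\def\cH{\mathcal{H}}\def\cV{\mathcal{V}}
\def\fg{\mathfrak{g}}\def\fs{\mathfrak{s}}\def\fq{\mathfrak{q}}
\def\gep{\varepsilon}\def\1{\mathbf{1}}
\def\qshuffle{\,\widehat{\shuffle}\,}
\def\Ggeo{G_{\mathrm{geo}}}\def\Gqs{G_{\mathrm{qs}}}\def\Gsp{G_{\mathrm{sp}}}
\def\loc{\mathrm{loc}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\supp}{supp}

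\title{Branched and quasi-geometric rough paths\\ as limits of delay equations and Riemann sums}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Geometric rough paths are the limits of smooth paths. We prove the corresponding statements for non-geometric rough paths, in every dimension and for every H\"older exponent. Branched rough paths are exactly the limits of iterated integrals of smooth paths computed with a vanishing delay, and every branched rough differential equation is a limit of classical delay equations. Quasi-geometric rough paths are exactly the limits of iterated Riemann sums in which each step uses one of its two endpoints. We also determine all limits of midpoint sums, of symmetric memory kernels and of left-point sums. In the last case the change of variable formula is always of second order, however rough the path is. Finally, a causal kernel with finite memory either produces every branched rough path or forces a bracket of even order to be monotone.
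\end{abstract}

\tableofcontents

\section{Introduction}

Geometric rough paths were introduced by Lyons \cite{Lyons} as limits of iterated integrals of smooth paths. They can also be described by axioms: Chen's identity, the shuffle relations and H\"older bounds. Friz and Victoir \cite{FV} deduced from Chow's theorem that the two descriptions agree, up to an arbitrarily small loss in the exponent. Thus every geometric rough differential equation is a limit of ordinary differential equations.

For rough paths which violate the chain rule, the general theory has only the axiomatic description. Gubinelli \cite{Gub} replaced words by rooted trees and obtained the \emph{branched rough paths}. Bellingeri \cite{Bel}, following a suggestion of Kelly, studied the intermediate class of \emph{quasi-geometric rough paths}, built on Hoffman's quasi-shuffle algebra \cite{Hoffman}. Over a $\gamma$-H\"older path $x$ they give the change of variable formula
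\begin{equation}\label{intro_change}
\varphi(x_t)-\varphi(x_s)=\sum_{1\le|\alpha|\le 1/\gamma}\frac1{\alpha!}\int_s^t\partial^\alpha\varphi(x_r)\,dX^\alpha_r\,,
\end{equation}
with one bracket $X^\alpha$ for each multi-index $\alpha$. For general branched rough paths there are further corrections. They were studied in \cite{KellyThesis} and identified with the primitive elements of the Connes--Kreimer Hopf algebra in \cite{BFT}.

It is natural to ask which of these objects can actually occur. Is every branched rough path the limit of some fixed, classical way of integrating? What distinguishes the quasi-geometric ones? Can the higher brackets in \eqref{intro_change} come from left-point Riemann sums, as It\^o's bracket does? The obstacle is that Chow's theorem fails outside the geometric case, a difficulty recently pointed out again in \cite{BGN}.

To answer these questions we fix an \emph{integration rule} with a small time scale $\gep$, apply it to arbitrary smooth paths or time series, and determine all possible limits as $\gep\to0$. The rules are of two kinds. \emph{Riemann rules} correspond to the schemes
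\begin{equation}\label{intro_scheme}
Z_{k+1}=Z_k+\sum_{i=1}^d f_i\big((1-\theta_k)Z_k+\theta_kZ_{k+1}\big)\,(x^i_{k+1}-x^i_k)\,.
\end{equation}
\emph{Memory rules} correspond to the equations
\begin{equation}\label{intro_memory}
\dot Z_t=\sum_{i=1}^d f_i\Big(\int Z_{t-\gep s}\,\mu(ds)\Big)\,\dot x^i_t\,,
\end{equation}
where $\mu$ is a compactly supported measure of mass one. The choice $\mu=\delta_1$ gives the delay equation $\dot Z_t=f(Z_{t-\gep})\dot x_t$. The following table summarises the classification. Each line is an equality of sets, in the sense of Definition \ref{def_limit}, and the first line is the result of \cite{FV}.

\begin{center}
\begin{tabular}{|l|l|c|}
\hline
Rule & Set of all limits & Theorem\\
\hline
$\mu=\delta_0$ & geometric rough paths & \\
left-point sums, or fading memory & rough paths of It\^o type & \ref{thm_ito}\\
midpoint sums & symplectic quasi-geometric ones & \ref{thm_riemann}\\
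left or right endpoint at each step & quasi-geometric rough paths & \ref{thm_riemann}\\
any symmetric $\mu\ne\delta_0$ & symplectic branched rough paths & \ref{thm_sym}\\
any $\mu$ with support in $(0,\infty)$ & all branched rough paths & \ref{thm_delay}\\
\hline
\end{tabular}
\end{center}

A rough path is of It\^o type if it is a geometric one corrected by an increasing quadratic bracket. It is symplectic if it satisfies the Leibniz rule for products of two integrals. In all cases the solutions of \eqref{intro_scheme} or \eqref{intro_memory} converge to the solution of the limiting rough differential equation. We single out three conclusions.
\begin{itemize}
\item A single delay restores Chow's theorem on the whole Butcher group. Every branched rough differential equation is a limit of equations $\dot Z_t=f(Z_{t-\gep})\dot x^\gep_t$, with the same vector fields and with smooth paths $x^\gep$ that do not depend on them (Corollary \ref{cor_delay}).
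\item Every quasi-geometric rough path, and so every instance of \eqref{intro_change}, comes from Riemann sums. If only left endpoints are used, the formula collapses to It\^o's second order formula for every $\gamma$ (Corollary \ref{cor_ito}).
\item For a causal $\mu\neq\delta_0$ the iterated integrals indexed by trees satisfy no polynomial identity. The only possible obstruction to reaching every branched rough path is the monotonicity of a bracket of even order (Theorem \ref{thm_alternative}). For a generic $\mu$ there is none (Corollary \ref{cor_generic}).
\end{itemize}

Let us describe the closest earlier work. Hairer and Kelly \cite{HK}, Boedihardjo and Chevyrev \cite{BC} and Bellingeri, Ferrucci and Tapia \cite{BFT} rewrite a branched equation as a geometric one. This yields smooth approximations, but only after the corrections have been added as new drivers and new vector fields. Here nothing is added, and the corrections are produced by the limit. Limits of recursions at level two were studied by Kelly \cite{KellyRec}, and a second order correction caused by a small delay was found in \cite{Pesce}. Sussmann \cite{Sussmann} and Friz and Oberhauser \cite{FO} produced Lie bracket drifts by smooth approximation. That delays create directions beyond Lie brackets is known in control theory \cite{CLM}. The quasi-shuffle relations for iterated sums, and the failure of Chow's theorem caused by the positivity of their quadratic bracket, are in \cite{DEFT}; see \cite{BP} for complex time series. Identities between Volterra operators are studied in \cite{GGL}.

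Several ideas come from numerical analysis. Attaching tree coefficients to a general integration operator is due to Butcher \cite{Butcher}, and the proof of Theorem \ref{thm_delay} is modelled on his theorem that Runge--Kutta methods realise arbitrary coefficients. There the method is free, whereas here it is fixed and only the path varies. The symplectic relations are those of Calvo and Sanz-Serna \cite{CSS}.

Section \ref{sec_rules} defines integration rules and relates their limits to a semigroup in the Butcher group. Section \ref{sec_riemann} treats Riemann sums and fading memory, with the resulting change of variable formula. Section \ref{sec_memory} treats delays, symmetric kernels and general causal kernels.

\section{Rough paths and integration rules}\label{sec_rules}

We fix $d\ge1$ and $\gamma\in(0,1/2]$, put $N=\lfloor1/\gamma\rfloor$, and consider rough paths on $[0,1]$. For $\gamma>1/2$ all the classes below coincide. The constant $C$ may change from line to line.

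\subsection{Algebraic preliminaries}

Let $\cH=\bigoplus_n\cH_n$ be the Butcher--Connes--Kreimer Hopf algebra of rooted forests decorated by $\{1,\dots,d\}$, graded by the number of vertices. We write $\sigma,\tau$ for trees, $\rho$ for forests, and $\varsigma(\rho)$ for the number of automorphisms of $\rho$. The tree $B_i^+\rho$ is obtained by grafting $\rho$ on a new root decorated by $i$, and
\begin{equation}\label{cocycle}
\Delta B_i^+\rho=B_i^+\rho\otimes\1+(\mathrm{id}\otimes B_i^+)\Delta\rho\,.
\end{equation}
The dual of $\bigoplus_{n\le N}\cH_n$ is a graded algebra for the convolution product, which we write as juxtaposition. We denote its unit by $1$ and fix a norm $|\cdot|$ on it.

Let $G$ be the group of truncated characters. An element of $G$ is given by its values on the trees with at most $N$ vertices, and these values are arbitrary. Thus $\cH_n$, for $n\le N$, is the space of polynomial functions on $G$ that are homogeneous of degree $n$. The Lie algebra $\fg=\bigoplus_{n=1}^N\fg_n$ of $G$ has the basis $(\tau^*)_{|\tau|\le N}$, and $\exp\colon\fg\to G$ is a polynomial bijection with polynomial inverse. The dilation $D_\lambda$, $\lambda\in\bR$, multiplies the component of degree $n$ by $\lambda^n$. The quantity
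\[
\|g\|=\max_{|\tau|\le N}|\langle g,\tau\rangle|^{1/|\tau|}
\]
satisfies $\|gh\|\le C(\|g\|+\|h\|)$ and $\|g^{-1}\|\le C\|g\|$. A \emph{$\gamma$-branched rough path} is a map $X\colon[0,1]^2\to G$ with $X_{su}X_{ut}=X_{st}$ and $\|X_{st}\|\le C|t-s|^\gamma$. It lies over $x$ if $\langle X_{st},\bullet_i\rangle=x^i_t-x^i_s$.

\subsubsection*{Geometric and quasi-geometric rough paths}
Let $\Ggeo$ be the exponential of the Lie subalgebra generated by $\fg_1$. The rough paths with values in $\Ggeo$ are the (weakly) \emph{geometric} ones.

Let $\bA=\bN^d\setminus\{0\}$, where the letter $\alpha$ has weight $|\alpha|$ and $[\alpha\beta]=\alpha+\beta$. Let $\hat T(\bA)$ be the quasi-shuffle Hopf algebra over $\bA$. Its product satisfies, for a word $w$ and letters $\alpha,\beta$,
\begin{equation}\label{qs_identity}
(w\alpha)\qshuffle\beta=w\alpha\beta+(w\qshuffle\beta)\alpha+w[\alpha\beta]\,.
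\end{equation}
The contracting arborification $\psi\colon\cH\to\hat T(\bA)$ is the graded Hopf algebra morphism given by $\psi(B_i^+\rho)=\psi(\rho)e_i$, see \cite[Section 4.2]{Bel}. Its image is a subalgebra which is stable under appending any $e_i$. By \eqref{qs_identity} with $\beta=e_j$ and induction on the weight, the image is stable under appending any letter. Hence $\psi$ is onto, and $\psi^*$ identifies the truncated characters of $\hat T(\bA)$ with a closed subgroup $\Gqs$ of $G$. We call \emph{quasi-geometric} the rough paths with values in $\Gqs$. They are the quasi-geometric bracket extensions of \cite{Bel}.

\subsubsection*{Symplectic rough paths}
For trees $\tau=B_i^+\rho$ and $\sigma$, put $\tau\circ\sigma=B_i^+(\rho\sigma)$. Let $\Gsp$ be the set of $g\in G$ such that
\begin{equation}\label{symplectic}
\langle g,\sigma\rangle\langle g,\tau\rangle=\langle g,\sigma\circ\tau\rangle+\langle g,\tau\circ\sigma\rangle\qquad\text{whenever }|\sigma|+|\tau|\le N\,.
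\end{equation}
Rough paths with values in $\Gsp$ will be called \emph{symplectic}.

\subsubsection*{Rough paths of It\^o type}
If $p\in\cH_n$ is primitive and $n\le N$, then $\langle g,p\rangle=\langle\log g,p\rangle$ is additive in $g$. We call $t\mapsto\langle X_{0t},p\rangle$ a \emph{bracket of order $n$} of $X$. The primitive elements of degree two are spanned by
\[
p^{ij}=\bullet_i\bullet_j-B_j^+(\bullet_i)-B_i^+(\bullet_j)\,,
\]
and we write $[X]^{ij}_t=\langle X_{0t},p^{ij}\rangle$. The elements of $\fg_2$ which vanish on all $p^{ij}$ are those of $[\fg_1,\fg_1]$. For a symmetric matrix $A$ we put
\[
\iota(A)=-\frac12\sum_{i,j}A^{ij}\,(B_j^+\bullet_i)^*\in\fg_2\,,\qquad\text{so that }\ \langle\iota(A),p^{ij}\rangle=A^{ij}.
\]

\begin{defn}\label{def_ito}
A $\gamma$-branched rough path $X$ is of \emph{It\^o type} if $A=[X]$ has positive semidefinite increments and there is a $\gamma$-geometric rough path $P$ such that
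\begin{equation}\label{duhamel}
X_{st}=P_{st}+\int_s^tX_{sr}\,\iota(dA_r)\,P_{rt}\,,\qquad s\le t\,.
\end{equation}
\end{defn}

This is a Riemann--Stieltjes integral. Indeed the variation of $A$ on $[s,t]$ is at most
\begin{equation}\label{varA}
C\tr(A_t-A_s)\le C|t-s|^{2\gamma}.
\end{equation}
Equation \eqref{duhamel} determines $X$ from $(P,A)$, degree by degree. It says that $X$ is obtained from $P$ by inserting the It\^o--Stratonovich drift.

\subsection{Integration rules and their limits}

It is convenient to work at the scale $\gep=1$ and to rescale time afterwards. A \emph{signal} is a compactly supported $\bR^d$-valued measure $\xi$ on $\bR$, playing the role of $dx$, together with a bounded kernel $K(t,r)$ which equals $\1_{r<t}$ when $|t-r|>1$. We usually omit $K$ from the notation.

\begin{defn}\label{def_rule}
An \emph{integration rule} is one of the following families of signals.
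\begin{itemize}
\item The \emph{Riemann rule} with tags in a non-empty set $\Theta\subset[0,1]$. Here $\xi=\sum_{k\in\bZ}\xi_k\delta_k$ is a finite sum and $K(t,k)=\1_{k<t}+\theta_k\1_{k=t}$, with arbitrary $\theta_k\in\Theta$.
\item The \emph{memory rule} of a finite signed measure $\mu$ on $[-1,1]$ of total mass one. Here $\xi$ has a smooth density, also denoted by $\xi$, and $K(t,r)=K(t-r)$ with $K(t)=\mu((-\infty,t))$. We call $\mu$ \emph{causal} if $\supp\mu\subset[0,1]$.
\item The \emph{left-point rule with lag} $\ell\in\{1,2,\dots\}$. Here $\xi$ is carried by $\ell^{-1}\bZ$ and $K(t,r)=\1_{t-r>1}$.
\end{itemize}
The \emph{lift} of a signal is the path $X(\xi)\colon\bR\to G$ defined recursively by
\begin{equation}\label{lift}
\langle X_t,B_i^+\rho\rangle=\int K(t,r)\langle X_r,\rho\rangle\,\xi^i(dr)\,.
\end{equation}
We put $X_{st}=X_s^{-1}X_t$ and $\|\xi\|_\loc=\sup_t|\xi|([t,t+1])$.
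\end{defn}

The equation driven by a signal is
\begin{equation}\label{equation}
Y_t=y+\sum_{i=1}^d\int K(t,r)f_i(Y_r)\,\xi^i(dr)\,.
\end{equation}
We always take $f_i\in C^\infty_b(\bR^e,\bR^e)$, so that solutions exist by Schauder's theorem. For a Riemann rule, $Z_k=Y_{k-1/2}$ solves \eqref{intro_scheme} with $x_{k+1}-x_k=\xi_k$. For a memory rule, $Z_t=y+\int_{-\infty}^tf(Y_r)\xi(r)dr$ satisfies $Y=\mu*Z$, and so solves \eqref{intro_memory} with $\gep=1$. The lagged rule gives the scheme $Z_{k+1}=Z_k+f(Z_{k-\ell})\xi(\{k/\ell\})$.

\begin{lem}\label{lem_basic}
Every rule has the following properties.
\begin{itemize}
\item[a)] For all $s,t\in\bR$,
\begin{equation}\label{increment}
\langle X_{st},B_i^+\rho\rangle=\int\big(K(t,r)-K(s,r)\big)\langle X_{sr},\rho\rangle\,\xi^i(dr)\,.
\end{equation}
\item[b)] The increment $X_{st}$ depends only on the signal within distance $N$ of the segment joining $s$ and $t$. Moreover $\|X_{st}\|\le C(1+|t-s|)\|\xi\|_\loc$.
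\item[c)] If $\supp\xi\subset[a,b]$, then $X_t=1$ for $t<a-1$, and $X_t$ has a constant value $S(\xi)$ for $t>b+1$. One has $S(\lambda\xi)=D_\lambda S(\xi)$.
\item[d)] If $\supp\xi\subset(-\infty,c-1)$ and $\supp\xi'\subset(c+1,\infty)$, then $X_t(\xi+\xi')=X_t(\xi)X_t(\xi')$.
\end{itemize}
\end{lem}

\begin{proof}
By \eqref{cocycle} and \eqref{lift},
\[
\langle X_{st},B_i^+\rho\rangle=\langle X_s^{-1},B_i^+\rho\rangle+\int K(t,r)\langle X_{sr},\rho\rangle\,\xi^i(dr)\,.
\]
Subtracting the same identity at $t=s$ gives a). The kernel in \eqref{increment} vanishes unless $r$ is within distance one of the segment, so b) follows by induction on the tree. Part c) is immediate from \eqref{lift}. For d), induction gives $X_t(\xi+\xi')=X_t(\xi)$ for $t\le c$ by \eqref{lift}, and $X_{ct}(\xi+\xi')=X_t(\xi')$ for $t\ge c$ by \eqref{increment}.
\end{proof}

We call $S(\xi)$ the \emph{signature} of the signal, and denote by $\Sigma\subset G$ the set of all signatures of a rule. Rules are invariant under integer translations. By the lemma, $\Sigma$ is therefore a semigroup which contains $1$ and is stable under all $D_\lambda$.

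\begin{defn}\label{def_limit}
A map $X\colon[0,1]^2\to G$ is a \emph{limit} of a rule if, along some sequence $\gep\to0$, there are signals $\xi^\gep$ supported in $[0,1/\gep]$ whose rescaled lifts $X^\gep_{st}=X_{s/\gep,t/\gep}(\xi^\gep)$ converge to $X$ uniformly on $[0,1]^2$ and satisfy
\begin{equation}\label{bounds}
\|\xi^\gep\|_\loc\le C\gep^\gamma\,,\qquad\|X^\gep_{st}\|\le C(|t-s|+\gep)^\gamma\,.
\end{equation}
The rule is \emph{universal} if every $\gamma$-branched rough path is a limit.
\end{defn}

\begin{rk}
Every limit is a $\gamma$-branched rough path. The first condition in \eqref{bounds} is the H\"older bound at the scale of the rule. For a time series it says that the increments are $O(\gep^\gamma)$. As in \cite{FV}, the approximating paths are arbitrary: they need not be samples or mollifications of the limit.
\end{rk}

Let us check that this notion gives convergence of solutions. The elementary differentials are $f_{B_i^+(\tau_1\cdots\tau_k)}=f_i^{(k)}(f_{\tau_1},\dots,f_{\tau_k})$. Put
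\[
\Xi(g,y)=\sum_{|\tau|\le N}\frac{\langle g,\tau\rangle}{\varsigma(\tau)}f_\tau(y)\,.
\]
We use the two basic identities for B-series, see \cite[Section III.1]{HLW}. For $0\le n<N$, uniformly in $y$ and in bounded $g,h\in G$,
\begin{align}
f_i(y+\Xi(g,y))&=\sum_{|\rho|\le n}\frac{\langle g,\rho\rangle}{\varsigma(\rho)}f_{B_i^+\rho}(y)+O(\|g\|^{n+1})\,,\label{B1}\\
\Xi(gh,y)&=\Xi(g,y)+\Xi(h,y+\Xi(g,y))+O\big((\|g\|+\|h\|)^{N+1}\big)\,.\label{B2}
\end{align}
Put $\kappa=(N+1)\gamma>1$. The solution of $dY=f(Y)dX$, $Y_0=y$, is the unique path starting at $y$ such that $Y_t-Y_s=\Xi(X_{st},Y_s)+O(|t-s|^\kappa)$, see \cite{Davie,Gub,HK}.

\begin{prop}\label{prop_equations}
In the situation of Definition \ref{def_limit}, let $Y^\gep$ be any solution of \eqref{equation} driven by $\xi^\gep$. Then $t\mapsto Y^\gep_{t/\gep}$ converges uniformly on $[0,1]$ to the solution of $dY=f(Y)dX$, $Y_0=y$.
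\end{prop}

\begin{proof}
We first work at the unit scale and drop the index $\gep$. We claim that for $0\le n\le N$ and $|t-s|\le N+1-n$,
\[
Y_t-Y_s=\Xi(X_{st},Y_s)+O(\gep^{(n+1)\gamma})\,.
\]
For $n=0$ all terms are $O(\gep^\gamma)$. Suppose the claim holds for some $n<N$, and let $|t-s|\le N-n$. Use the claim and \eqref{B1} to expand $f_i(Y_r)$ around $Y_s$, and integrate against $(K(t,r)-K(s,r))\xi^i(dr)$. By \eqref{increment} and Lemma \ref{lem_basic} b), this gives the claim for $n+1$.

Now rescale time and put $R_{st}=Y_t-Y_s-\Xi(X^\gep_{st},Y_s)$. We have shown that $|R_{st}|\le C\gep^\kappa$ for $|t-s|\le\gep$. The rest is Davie's argument \cite{Davie}. For $s<u<t$ in $\gep\bZ\cap[0,1]$, \eqref{B2} and \eqref{bounds} give
\[
|R_{st}|\le(1+C|t-s|^\gamma)|R_{su}|+|R_{ut}|+C|t-s|^\kappa .
\]
We may choose $u$ in the closed middle third of $[s,t]$, and $(1/3)^\kappa+(2/3)^\kappa<1$. Induction on $(t-s)/\gep$ then gives $h_0,M>0$, independent of $\gep$, such that $|R_{st}|\le M|t-s|^\kappa$ for grid points with $0\le t-s\le h_0$. In particular $|Y_t-Y_s|\le C(|t-s|+\gep)^\gamma$ on $[0,1]$. Also $Y_0=y+O(\gep^\gamma)$. So every subsequence has a uniformly convergent subsequence, and the limit satisfies the estimate which characterises the solution.
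\end{proof}

\subsection{Main properties}

We give a necessary condition and a sufficient condition for being a limit. They match when $\Sigma$ is a group.

\begin{lem}\label{lem_necessary}
If $X$ is a limit, then $X_{st}\in\overline\Sigma$ for all $s\le t$.
\end{lem}

\begin{proof}
Put $a=s/\gep$ and $b=t/\gep$. Let $0\le\chi\le1$ be smooth, equal to one on $[a-N,b+N]$ and supported in $[a-N-1,b+N+1]$. By Lemma \ref{lem_basic},
\[
S(\chi\xi^\gep)=X_{a-N-3,a}(\chi\xi^\gep)\;X^\gep_{st}\;X_{b,b+N+3}(\chi\xi^\gep)\,,
\]
and the two outer factors tend to $1$.
\end{proof}

We call $v\in\fg_m$ a \emph{direction} of the rule if some signal $\zeta_v$ satisfies
\[
\log S(\zeta_v)=v+\text{terms of degree}>m\,.
\]
A set of directions is \emph{bounded} if the $\zeta_v$ can be chosen with supports in a common compact interval and with uniformly bounded total variation. For memory rules we also ask for uniformly bounded densities.

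\begin{lem}\label{lem_sufficient}
Let $X$ be a $\gamma$-branched rough path and $\cV$ a bounded set of directions. Suppose that for a sequence of integers $J\to\infty$ there are $v_1,\dots,v_J\in\cV$, of degrees $m_k$, and numbers $0\le a_k\le CJ^{-\gamma m_k}$, such that $Z_{jk}=\exp(a_{j+1}v_{j+1})\cdots\exp(a_kv_k)$ satisfies
\[
\|Z_{jk}\|\le C\Big(\frac{k-j}J\Big)^\gamma,\qquad\max_k|Z_{0k}-X_{0,k/J}|\to0\,.
\]
Then $X$ is a limit, and signals $\xi^\gep$ as in Definition \ref{def_limit} exist for all small $\gep$. For a memory rule they can be chosen so that $\|X^\gep_{st}\|\le C|t-s|^\gamma$.
\end{lem}

\begin{proof}
We may assume that all $\zeta_v$ are supported in $(1,R-1)$, with $R$ an integer. Fix $J$, let $\gep$ be small and put $M=\lfloor1/(2RJ\gep)\rfloor$. Cut the time axis into blocks at the integers $\lfloor k/(J\gep)\rfloor$, $0\le k\le J$. At the beginning of the $k$-th block place $M$ consecutive translates, with period $R$, of $\lambda_k\zeta_{v_k}$, where $\lambda_k=(a_k/M)^{1/m_k}$. This defines $\xi^\gep$. The constants below do not depend on $J$ or $\gep$.

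Consider one block and drop the index $k$. Since $\gamma m\le1$ and $M\gep\le1/J$, we have
\[
j\lambda^m\le CJ^{1-\gamma m}j\gep\le C(j\gep)^{\gamma m}\,,\qquad1\le j\le M\,.
\]
The case $j=1$ gives $\|\xi^\gep\|_\loc\le C\gep^\gamma$. By Lemma \ref{lem_basic}, the increment over $j$ consecutive periods is $\exp(jD_\lambda\log S(\zeta_v))$. Its logarithm has components of degrees $l\ge m$ only, bounded by $Cj\lambda^l\le C(j\lambda^m)^{l/m}$. So this increment has norm $\|\cdot\|$ at most $C(j\gep)^\gamma$. For $j=M$ it tends to $\exp(av)$ as $\gep\to0$.

Thus, for $\gep$ below some $\gep(J)$, the increment over the blocks $j+1,\dots,k$ is within $1/J$ of $Z_{jk}$ and has norm at most $C((k-j)/J)^\gamma$. An arbitrary interval splits into a run of whole blocks and at most two parts of blocks. Incomplete periods contribute $O(\gep^\gamma)$ by Lemma \ref{lem_basic} b). This proves \eqref{bounds}. Letting $J$ tend to infinity slowly enough as $\gep\to0$, we get $X^\gep\to X$ uniformly.

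For a memory rule we have $\sup|\xi^\gep|\le C\gep^\gamma$ and $\int|K(t-r)-K(s-r)|dr\le C|t-s|$. For $|t-s|\le1$, \eqref{increment} then gives $|\langle X_{st}(\xi^\gep),\tau\rangle|\le C|t-s|\gep^{\gamma|\tau|}\le C(\gep|t-s|)^{\gamma|\tau|}$. This proves the last assertion.
\end{proof}

\begin{prop}\label{prop_group}
Suppose that $\Sigma$ is a group. Then $\Sigma=\exp\fs$ for a graded Lie subalgebra $\fs\subset\fg$, and the limits of the rule are exactly the $\gamma$-branched rough paths with values in $\Sigma$. The conclusions of Lemma \ref{lem_sufficient} hold for each of them.
\end{prop}

\begin{proof}
Let $\fs_m\subset\fg_m$ be the set of directions of degree $m$. Taking products, inverses, dilations and commutators in $\Sigma$ shows that $\fs=\bigoplus_m\fs_m$ is a graded Lie subalgebra. Call \emph{order} of $g$ the lowest degree occurring in $\log g$, the unit having order $N+1$.

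We show that $\log g\in\fs$ for $g\in\Sigma$, by descending induction on the order $m$ of $g$. The element $g'=g^{-2^m}D_2g\in\Sigma$ has order larger than $m$, so $\log g'\in\fs$. Suppose that there is a least degree $l$ with $(\log g)_l\notin\fs_l$. Then $l>m$, and the Baker--Campbell--Hausdorff formula gives
\[
(\log g')_l\equiv(2^l-2^m)(\log g)_l\pmod{\fs_l}\,,
\]
a contradiction. Conversely, if $1\neq g\in\exp\fs$, there is $h\in\Sigma$ with the same leading term, and $h^{-1}g\in\exp\fs$ has larger order. Descending induction gives $g\in\Sigma$.

In particular $\Sigma$ is closed, so limits take values in $\Sigma$ by Lemma \ref{lem_necessary}. For the converse, let $u_1,\dots,u_n$ be a homogeneous basis of $\fs$ listed by increasing degree. Each $g\in\Sigma$ is uniquely a product $\exp(b_1u_1)\cdots\exp(b_nu_n)$, and $|b_i|\le C\|g\|^{\deg u_i}$ by continuity and homogeneity. Decompose in this way the increments of $X$ over a uniform partition into $J'$ intervals. Lemma \ref{lem_sufficient} applies with $J=nJ'$ and $\cV=\{\pm u_1,\dots,\pm u_n\}$.
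\end{proof}

We end with a formula for the defect in the Leibniz rule. For $\tau=B_i^+\rho$ put $\nu_\tau(dr)=\langle X_r,\rho\rangle\xi^i(dr)$. Then $\langle S(\xi),\tau\rangle=\nu_\tau(\bR)$, and \eqref{lift} gives
\begin{equation}\label{leibniz}
\langle S(\xi),\sigma\tau-\sigma\circ\tau-\tau\circ\sigma\rangle=\iint\big(1-K(t,r)-K(r,t)\big)\,\nu_\sigma(dt)\nu_\tau(dr)\,.
\end{equation}
We denote by $Q(\xi)$ the matrix with entries $\langle S(\xi),p^{ij}\rangle$. If $\mu$ is causal, then $1-K(t)-K(-t)=\mu([\,|t|,\infty))$ for $t\neq0$. By Plancherel's theorem,
\begin{equation}\label{fourier}
Q^{ij}(\xi)=\frac1\pi\int q_\mu(\omega)\,\hat\xi^i(\omega)\overline{\hat\xi^j(\omega)}\,d\omega\,,\qquad q_\mu(\omega)=\int\frac{\sin(\omega s)}\omega\,\mu(ds)\,.
\end{equation}

\section{Riemann sums and the change of variable formula}\label{sec_riemann}

For $v\in\bR^d$ let $E(v)\in G$ be the character of one Euler step. It equals $v^i$ on $\bullet_i$ and vanishes on all larger trees. For a Riemann rule, \eqref{increment} gives $X_{k,k+1/2}=E((1-\theta_k)\xi_k)$ and $X_{k,k-1/2}=E(-\theta_k\xi_k)$. Therefore $S(\xi)$ is the ordered product of the elements $E_{\theta_k}(\xi_k)$, where
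\begin{equation}\label{theta_step}
E_\theta(v)=E(-\theta v)^{-1}E((1-\theta)v)\,,\qquad E_\theta(v)^{-1}=E_{1-\theta}(-v)\,.
\end{equation}

\subsection{Endpoint sums and midpoint sums}

\begin{thm}\label{thm_riemann}
If $\{0,1\}\subset\Theta$, the limits of the Riemann rule with tags in $\Theta$ are exactly the $\gamma$-quasi-geometric rough paths. The limits of the midpoint rule $\Theta=\{1/2\}$ are exactly the $\gamma$-quasi-geometric rough paths which are symplectic.
\end{thm}

\begin{proof}
In both cases $\Sigma$ is a group by \eqref{theta_step}. By Proposition \ref{prop_group} we have $\Sigma=\exp\fs$, and it suffices to identify this group.

The graded dual of $\hat T(\bA)$ is the free associative algebra on $\bA$. Let $U$ be its truncation at weight $N$. The element $1+\sum_\alpha v^\alpha\alpha$ of $U$ is a quasi-shuffle character, and $\psi^*$ sends it to $E(v)$. We identify the two. Hence $\Sigma\subset\Gqs$, and $\fs$ is contained in the Lie algebra $\fq$ of $\Gqs$. By the Milnor--Moore theorem, $U$ agrees with the enveloping algebra of $\fq$ in weights at most $N$. The Poincar\'e--Birkhoff--Witt theorem then shows that the left ideal $U\fs$ satisfies $\fq\cap U\fs=\fs$. Since $U\fs$ is stable under products, we obtain
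\begin{equation}\label{PBW}
\Sigma=\{g\in\Gqs\colon g-1\in U\fs\}\,.
\end{equation}

If $\{0,1\}\subset\Theta$, then $E(v)-1\in U\fs$ for all $v$. So $U\fs$ contains every letter, hence every non-empty word, and $\Sigma=\Gqs$.

For the midpoint rule, $\Sigma\subset\Gsp$ by \eqref{leibniz}. Moreover
\[
E(v)-E(-v)=E(-v)\big(E_{1/2}(2v)-1\big)\in U\fs\,,
\]
so $U\fs$ contains every word whose last letter has odd weight. Let $g\in\Gqs\cap\Gsp$. For $\sigma=B_i^+\rho$, identity \eqref{qs_identity} gives
\[
\psi(\sigma\bullet_j-\sigma\circ\bullet_j-\bullet_j\circ\sigma)=\psi(\rho)[e_ie_j]\,.
\]
As $\psi$ is onto, $g$ vanishes on all words ending in a letter of weight two. Now apply $g$ to \eqref{qs_identity} with $|\alpha|$ even and $|\beta|=2$. By induction on $|\alpha|$, we find that $g$ vanishes on all words ending in a letter of even weight. Thus $g-1\in U\fs$, and $g\in\Sigma$ by \eqref{PBW}.
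\end{proof}

\begin{rk}
Letters are primitive. So by \eqref{theta_step} the bracket $X^\alpha$ in \eqref{intro_change} is obtained as the limit of the power sums $\sum_k\big((1-\theta_k)^{|\alpha|}-(-\theta_k)^{|\alpha|}\big)\xi_k^\alpha$.
\end{rk}

\subsection{Left-point sums and fading memory}

For $\Theta=\{0\}$ the semigroup $\Sigma$ still generates $\Gqs$ as a group, but the set of limits is much smaller. The mechanism resembles Pawula's theorem \cite{Pawula}: positivity at order two removes the terms of higher order. The same happens for a class of memory rules. We say that $\mu$ has \emph{fading memory} if it is a probability measure on $[0,1]$ whose density is absolutely continuous, non-increasing and not constant on $[0,1]$.

\begin{lem}\label{lem_energy}
For the left-point rule, and for every rule with fading memory, $Q(\xi)$ is positive semidefinite, it is non-zero if $\xi\ne0$, and
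\[
\sum_{k\in\bZ}\|X_{k,k+1}(\xi)\|^2\le C\tr Q(\xi)\,.
\]
\end{lem}

\begin{proof}
For the left-point rule, $X_{k,k+1}=E(\xi_k)$ and $Q(\xi)=\sum_k\xi_k\xi_k^\top$. Suppose that $\mu$ has fading memory, with density $m$. Integration by parts gives
\[
\omega^2q_\mu(\omega)=m(1)(1-\cos\omega)+\int_0^1(1-\cos\omega s)\,|m'(s)|\,ds\,.
\]
This is positive for $\omega\neq0$. By the Riemann--Lebesgue lemma its lower limit at infinity is at least $m(0)-m(1)>0$. Also $q_\mu(0)>0$. Hence $q_\mu(\omega)\ge c/(1+\omega^2)$ with $c>0$, and \eqref{fourier} gives the first two assertions. Put $\eta(t)=\int_{-\infty}^te^{r-t}\xi(r)dr$. Then $\xi=\eta+\eta'$ and $\|\eta\|^2_{L^2}\le C\tr Q(\xi)$.

Fix $k$, and put $I_n=[k-N+n,k+1]$ and $\beta_k=\|\eta\|_{L^2(I_0)}$. We claim that for forests with $|\rho|=n\le N$,
\[
\|\langle X_{k,\cdot}\,,\rho\rangle\|_{H^1(I_n)}\le C\beta_k^n\,.
\]
Since $H^1(I_n)$ is an algebra, it suffices to pass from a forest $\rho$ with $n<N$ vertices to $B_i^+\rho$. Put $F=\langle X_{k,\cdot}\,,\rho\rangle$. Extend $m$ by zero, and let $dm$ be its distributional derivative, a finite measure on $[0,1]$. By \eqref{increment}, the function $\langle X_{k,\cdot}\,,B_i^+\rho\rangle$ vanishes at $k$ and has derivative
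\[
m*(F\xi^i)=m*\big((F-F')\eta^i\big)+dm*(F\eta^i)\,.
\]
On $I_n$, the $L^1$ norm of $(F-F')\eta^i$ and the $L^2$ norm of $F\eta^i$ are at most $C\beta_k^{n+1}$. So the derivative has norm at most $C\beta_k^{n+1}$ in $L^2(I_{n+1})$, which proves the claim. It follows that $\|X_{k,k+1}\|\le C\beta_k$, and $\sum_k\beta_k^2\le C\|\eta\|_{L^2}^2$.
\end{proof}

We shall compare two products through the telescoping identity
\begin{equation}\label{telescope}
g_{j+1}\cdots g_l=h_{j+1}\cdots h_l+\sum_{k=j+1}^lg_{j+1}\cdots g_{k-1}\,(g_k-h_k)\,h_{k+1}\cdots h_l\,.
\end{equation}

\begin{lem}\label{lem_duhamel}
Let $\delta\to0$, and for each $\delta$ let $g_k,h_k\in G$ be given for $1\le k\le1/\delta$. Suppose that $\sum_k|g_k-h_k|\le C$, and that $\sum_{k\delta\le t}(g_k-h_k)\to\iota(A_t)$ uniformly, with $A$ continuous. If one of the ordered products $\prod_{k\delta\le t}g_k$ and $\prod_{k\delta\le t}h_k$ converges uniformly to a continuous path, then so does the other. The increments $X$ and $P$ of their respective limits satisfy \eqref{duhamel}.
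\end{lem}

\begin{proof}
Use \eqref{telescope} with $j=0$, and argue by induction on the degree $n$. The component of degree $n$ of the sum only involves components of degree less than $n$ of the two products. It is therefore a Stieltjes integral whose integrand converges uniformly to a continuous function, and whose integrator converges uniformly with bounded variation. Such integrals converge uniformly. This proves the convergence, and \eqref{duhamel} for $s=0$. The same argument with $j=\lfloor s/\delta\rfloor$ gives the general case.
\end{proof}

\begin{thm}\label{thm_ito}
The limits of the left-point rule, and those of any rule with fading memory, are exactly the $\gamma$-branched rough paths of It\^o type.
\end{thm}

\begin{proof}
Let $X$ be a limit. By Lemmas \ref{lem_necessary} and \ref{lem_energy}, $A=[X]$ has positive semidefinite increments. Put $g_k=X_{k-1,k}(\xi^\gep)$. The signatures $S(\xi^\gep)$ are bounded, by \eqref{bounds} and Lemma \ref{lem_basic}. Hence $\sum_k\|g_k\|^2\le C$ by Lemma \ref{lem_energy}, while $\max_k\|g_k\|\to0$. Let $A_k$ be the matrix $(\langle g_k,p^{ij}\rangle)$ and put
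\[
h_k=\exp\big((\log g_k)_1+(\log g_k)_2-\iota(A_k)\big)\in\Ggeo\,.
\]
Then $g_k-h_k=\iota(A_k)+O(\|g_k\|^3)$ and $|A_k|\le C\|g_k\|^2$. Since $p^{ij}$ is primitive, $\sum_{k\gep\le t}A_k\to A_t$ uniformly. Lemma \ref{lem_duhamel} gives a continuous path in $\Ggeo$ whose increments $P$ satisfy \eqref{duhamel}. Induction on the degree in \eqref{duhamel}, using \eqref{varA}, shows that $\|P_{st}\|\le C|t-s|^\gamma$. So $X$ is of It\^o type.

For the converse, let $\cV$ consist of the elements $\sum_iu^i\bullet_i^*$ and $\iota(uu^\top)$, where $u$ ranges over the unit sphere of $\bR^d$. This is a bounded set of directions. Indeed, they are realised by the signals $\zeta u$, where $\zeta$ is a fixed scalar signal: of mass one in the first case, and of mass zero with $Q(\zeta)=1$ in the second.

Let $X$ be of It\^o type, let $1/\delta$ be an integer, and put $h_k=P_{(k-1)\delta,k\delta}$. We use the quantitative form of Chow's theorem \cite[Lemma 1.40]{FS}: every $h\in\Ggeo$ is a product of a fixed number of elements of $\exp\fg_1$, each of norm at most $C\|h\|$. Diagonalise $A_k:=A_{k\delta}-A_{(k-1)\delta}$ as $\sum_{j=1}^da_ju_ju_j^\top$, with $0\le a_j\le C\delta^{2\gamma}$, and put
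\[
g_k=h_k\prod_{j=1}^d\exp\big(a_j\,\iota(u_ju_j^\top)\big)\,.
\]
Thus $g_k$ is a product of a fixed number of factors $\exp(av)$, with $v\in\cV$ and $0\le a\le C\delta^{\gamma\deg v}$. The difference $g_k-h_k$ starts in degree two with $\iota(A_k)$, and its component of degree $n$ is $O(|A_k|\delta^{\gamma(n-2)})$. Induction on the degree in \eqref{telescope}, using \eqref{varA}, gives $\|g_{j+1}\cdots g_l\|\le C((l-j)\delta)^\gamma$. By Lemma \ref{lem_duhamel} the products of the $g_k$ converge uniformly to the solution of \eqref{duhamel}, which is $X$. Lemma \ref{lem_sufficient} shows that $X$ is a limit.
\end{proof}

\begin{cor}\label{cor_ito}
Let $X$ be a limit of the left-point rule or of a rule with fading memory, lying over $x$. Whatever the value of $\gamma$, for every $\varphi\in C_b^{N+1}(\bR^d,\bR)$ one has
\[
\varphi(x_t)-\varphi(x_s)=\sum_i\int_s^t\partial_i\varphi(x_r)\,dX^i_r+\frac12\sum_{i,j}\int_s^t\partial_i\partial_j\varphi(x_r)\,d[X]^{ij}_r\,.
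\]
The first integrals are branched rough integrals and the second are Stieltjes integrals.
\end{cor}

\begin{proof}
The first term is the limit, along partitions of $[s,t]$, of
\[
\sum_{[u,v]}\ \sum_{n<N}\frac1{n!}\sum_{i,j_1,\dots,j_n}\partial_{j_1}\cdots\partial_{j_n}\partial_i\varphi(x_u)\,\langle X_{uv},B_i^+(\bullet_{j_1}\cdots\bullet_{j_n})\rangle\,.
\]
By Theorem \ref{thm_ito}, $X_{uv}=P_{uv}+\iota(A_v-A_u)+O(|v-u|^\gamma\tr(A_v-A_u))$. The contribution of $P$ tends to $\varphi(x_t)-\varphi(x_s)$ by the chain rule for geometric rough paths. That of $\iota(A_v-A_u)$ tends to $-\frac12\sum\int\partial_i\partial_j\varphi(x)\,dA^{ij}$, and that of the error tends to zero.
\end{proof}

\section{Memory rules and branched rough paths}\label{sec_memory}

\subsection{A Chow theorem for delays}

Suppose that $a=\min\supp\mu>0$. Then $K$ vanishes on $(-\infty,a]$, so a piece of signal of duration less than $a$ does not interact with itself. This allows us to prescribe the lift one degree at a time, by solving linear equations.

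\begin{lem}\label{lem_interpolation}
Suppose that $a=\min\supp\mu>0$, and let $0\le n\le N$. Let $t_1<\dots<t_J$ with $t_J-t_1<a$, and let $g_1,\dots,g_J\in G$. There is a smooth signal $\xi$ supported in $(-\infty,t_1)$ such that $X_{t_j}(\xi)$ and $g_j$ agree on all trees with at most $n$ vertices, for every $j$.
\end{lem}

\begin{proof}
For $n=0$ take $\xi=0$. Suppose that the statement holds for some $n<N$ and all $J$. The forests with at most $n$ vertices, including the empty one, are linearly independent functions on $G$. If $M$ is their number, we can thus choose $h_1,\dots,h_M\in G$ such that the matrix $H=(\langle h_m,\rho\rangle)_{\rho,m}$ is invertible.

The function $K$ has countably many discontinuities, and it does not vanish almost everywhere on any interval $(a,a+\eta)$. So we can choose $c>a$ such that $K$ is continuous and non-zero at $c$, and $c-a$ is smaller than all the gaps $t_{j+1}-t_j$. For $r$ close to $t_j-c$, the number $K(t_j-r)$ is then close to $K(c)$, and $K(t_l-r)=0$ for $l<j$.

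The points $t_j-c$ lie in an open interval $I\subset(-\infty,t_1)$ of length less than $a$. Choose distinct points $r_{jm}\in I$, $1\le m\le M$, very close to $t_j-c$. By the induction hypothesis there is a signal $\xi'$, supported to the left of all of them, such that $X_{r_{jm}}(\xi')$ agrees with $h_m$ up to degree $n$. Let $\beta_{jm}$ be smooth probability densities with small supports in $I$ around $r_{jm}$, and put
\[
\xi=\xi'+\sum_{j,m}u_{jm}\beta_{jm}\,,\qquad u_{jm}\in\bR^d.
\]
We have $K(r-r')=0$ for $r\le\sup I$ and $r'\in I$. Hence $X_r(\xi)=X_r(\xi')$ for $r\le\sup I$. For $|\rho|\le n$ we obtain
\[
\langle X_{t_l}(\xi),B_i^+\rho\rangle=\langle X_{t_l}(\xi'),B_i^+\rho\rangle+\sum_{j,m}u^i_{jm}\int K(t_l-r)\langle X_r(\xi'),\rho\rangle\beta_{jm}(r)\,dr\,.
\]
For each $i$ this is an affine function of $(u^i_{jm})$, whose matrix is block triangular in $(l,j)$. Since $X(\xi')$ is continuous, the diagonal blocks are as close to $K(c)H$ as we wish, provided first the $r_{jm}$ are close enough to $t_j-c$ and then the $\beta_{jm}$ are narrow enough. So the matrix is invertible, and the left-hand sides can be prescribed arbitrarily. This is the statement for $n+1$.
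\end{proof}

\begin{thm}\label{thm_delay}
If $\supp\mu\subset(0,1]$, then every element of $G$ is the signature of a smooth signal, and every $\gamma$-branched rough path is a limit of the memory rule of $\mu$.
\end{thm}

\begin{proof}
Take $h_1,\dots,h_M$ and $H$ as above, with $n=N-1$. Lemma \ref{lem_interpolation} gives points $t_1<\dots<t_M<t_1+a$ and a signal $\xi'$ supported in $(-\infty,t_1)$ such that $X_{t_m}(\xi')$ agrees with $h_m$ up to degree $N-1$. Put $\xi=\xi'+\sum_mu_m\beta_m$, with narrow probability densities $\beta_m$ around $t_m$. As before, for $|\rho|<N$,
\[
\langle S(\xi),B_i^+\rho\rangle=\langle S(\xi'),B_i^+\rho\rangle+\sum_mu_m^i\int\langle X_r(\xi'),\rho\rangle\beta_m(r)\,dr\,.
\]
The matrix of this system is close to $H$, so $\Sigma=G$. Now apply Proposition \ref{prop_group}.
\end{proof}

We spell out the case $\mu=\delta_1$ on the macroscopic time scale.

\begin{cor}\label{cor_delay}
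Let $X$ be any $\gamma$-branched rough path over $x\colon[0,1]\to\bR^d$. There are smooth paths $x^\gep$ in $\bR^d$, constant on $(-\infty,0]$ and converging to $x$ uniformly on $[0,1]$ as $\gep\to0$, with the following properties.
\begin{itemize}
\item[a)] The increments of the delayed iterated integrals
\[
\langle X^\gep_t,B_i^+\rho\rangle=\int_{-\infty}^{t-\gep}\langle X^\gep_r,\rho\rangle\,dx^{\gep,i}_r
\]
form a bounded family of $\gamma$-branched rough paths. It converges to $X$ in the $\gamma'$-H\"older metric for every $\gamma'<\gamma$.
\item[b)] For all $f_1,\dots,f_d\in C^\infty_b(\bR^e,\bR^e)$ and $y\in\bR^e$, the solutions of
\[
\dot Z^\gep_t=\sum_if_i(Z^\gep_{t-\gep})\,\dot x^{\gep,i}_t\,,\qquad Z^\gep_t=y\ \text{ for }t\le0\,,
\]
converge uniformly on $[0,1]$ to the solution of $dY=f(Y)dX$, $Y_0=y$.
\end{itemize}
\end{cor}

\begin{proof}
Take the signals given by Theorem \ref{thm_delay} and Lemma \ref{lem_sufficient}, and put $x^\gep_t=x_0+\xi^\gep((-\infty,t/\gep])$. Uniform convergence and uniform $\gamma$-H\"older bounds give a) by interpolation. Part b) follows from Proposition \ref{prop_equations}, since $Z^\gep_t=Y^\gep_{t/\gep+1}=Y^\gep_{t/\gep}+O(\gep^\gamma)$. In the same way $x^\gep_t-x_0$ is within $O(\gep^\gamma)$ of the first level of $X^\gep_{0t}$.
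\end{proof}

\begin{rk}
Let $x$ be smooth and $2\le|\tau|\le N$. The solution of $\dot X=X(\sum_i\dot x^i\bullet_i^*+\varsigma(\tau)\tau^*)$ defines a $\gamma$-branched rough path over $x$. So delay equations driven by suitable $x^\gep\to x$ converge to $\dot Y=f(Y)\dot x+f_\tau(Y)$. Every elementary differential can thus appear as a drift, where the theorems of \cite{Sussmann,FO} produce Lie brackets. This holds even for $d=1$, where there are no Lie brackets at all.
\end{rk}

Universality is stable under perturbations of the rule, by the following lemma.

\begin{lem}\label{lem_open}
There is $\eta>0$ such that $\Sigma=G$ for every rule whose semigroup $\Sigma$ contains, for each tree with $|\tau|\le N$, elements $g_\tau^\pm$ with $|g^\pm_\tau-\exp(\pm\tau^*)|<\eta$.
\end{lem}

\begin{proof}
List the trees by increasing size. The map $\Phi(b)=\prod_\tau\exp(b_\tau\tau^*)$ is a homeomorphism from a Euclidean space onto $G$. Define $\tilde\Phi(b)\in\Sigma$ by replacing each factor with $D_{|b_\tau|^{1/|\tau|}}g_\tau^\pm$, where the sign is that of $b_\tau$. The map $\tilde\Phi$ is continuous. If $\eta$ is small, then $|\Phi^{-1}\tilde\Phi(b)-b|\le1/2$ on the closed unit ball. By Brouwer's theorem the image of $\Phi^{-1}\tilde\Phi$ contains the ball of radius $1/2$. So $\Sigma$ contains a neighbourhood of $1$, and $\Sigma=G$ by dilation.
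\end{proof}

Let $F$ be a rooted forest with vertex set $V$, and denote by $\pi(u)$ the parent of $u$. For a function $K$ and $t\in\bR^V$ put
\[
K_F(t)=\prod_{u\text{ not a root}}K(t_{\pi(u)}-t_u)\,.
\]
For $\mathbf i\in\{1,\dots,d\}^V$, let $F(\mathbf i)\in\cH$ be the forest $F$ with $u$ decorated by $i_u$. Iterating \eqref{lift} gives, for memory rules and lagged rules,
\begin{equation}\label{tree_integral}
\langle S(\xi),F(\mathbf i)\rangle=\int_{\bR^V}K_F(t)\prod_{u\in V}\xi^{i_u}(dt_u)\,.
\end{equation}

\begin{cor}\label{cor_generic}
The left-point rule with lag $\ell$ is universal for all $\ell\ge\ell_0(N,d)$. Moreover, the probability measures on $[0,1]$ whose memory rule is universal for all $\gamma$ and $d$ contain a dense $G_\delta$ set for the weak topology.
\end{cor}

\begin{proof}
For $\mu=\delta_1$, choose smooth signals with signatures $\exp(\pm\tau^*)$. Replacing each such $\xi$ by $\ell^{-1}\sum_k\xi(k/\ell)\delta_{k/\ell}$ replaces \eqref{tree_integral} by convergent Riemann sums. Lemma \ref{lem_open} and Proposition \ref{prop_group} give the first assertion.

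For smooth $\xi$, the integral \eqref{tree_integral} is weakly continuous in the probability measure $\mu$, by dominated convergence. So for fixed $N$ and $d$ the condition $\Sigma=G$ is open, by Lemma \ref{lem_open}. It is dense by Theorem \ref{thm_delay}. Baire's theorem concludes the proof.
\end{proof}

\subsection{Identities between tree integrals}

For $\mu=\delta_0$ the functions $K_F$ satisfy many linear relations, which express integration by parts. We show that they all disappear for any other causal $\mu$, and that only the Leibniz rule remains for any other symmetric $\mu$. The idea is to evaluate a relation where all edges of a tree are stretched to the end of the support of $\mu$.

In this subsection $b=\max\supp\mu>0$ and $L(t)=1-K(t)=\mu([t,\infty))$. Thus $L$ vanishes on $(b,\infty)$, but it does not vanish almost everywhere on any $(b-\eta,b)$. Identities between functions are understood almost everywhere. For $o\in V$ we put
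\[
\Omega_o=\{t\in\bR^V\colon t_u<t_o\text{ for all }u\ne o\}\,.
\]

\begin{lem}\label{lem_trees}
The functions $L_T$, where $T$ ranges over the trees on $V$ with root $o$, are linearly independent on $\Omega_o$.
\end{lem}

\begin{proof}
Suppose that $\sum_Tc_TL_T=0$ on $\Omega_o$ with $c\neq0$. By translation invariance we may set $t_o=0$. Let $h_T(u)$ be the depth of $u$ in $T$. Then $L_T(t)=0$ unless $t_u\ge-b\,h_T(u)$ for all $u$. Among the trees with $c_T\ne0$, choose one maximising $\sum_uh_T(u)$, and let $h$ be its depth function. Consider the box in $\Omega_o$ given by
\[
t_u=-b\,h(u)+s_u\,,\qquad 0<s_u<b\ \text{ for }u\neq o\,,\qquad s_o=0\,.
\]
If $L_T$ is not zero on this box, then $h_T\ge h$. If also $c_T\neq0$, then $h_T=h$ by maximality. The trees with depth function $h$ correspond to the maps $\pi$ with $h(\pi(u))=h(u)-1$ for all $u\ne o$. Writing $\Lambda(s)=L(b-s)$, the relation becomes
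\[
\sum_\pi c_\pi\prod_{u\ne o}\Lambda(s_u-s_{\pi(u)})=0\,.
\]
For distinct $s_1,\dots,s_k\in[0,b)$, the functions $\Lambda(\cdot-s_j)$ are linearly independent on $(0,b)$, because their essential supports have the distinct minima $s_j$. If $u$ has maximal depth, the variable $s_u$ occurs in exactly one factor of each product. By Fubini's theorem, the relation therefore splits into one relation for each value of $\pi(u)$, with the vertex $u$ deleted. Removing all vertices in this way gives $c_\pi=0$ for all $\pi$, a contradiction.
\end{proof}

\begin{lem}\label{lem_descent}
Suppose that $\sum_Fc_FL_F=0$ on $\Omega_o$, where $F$ ranges over the forests on $V$ in which $o$ is a root, and $c\neq0$. Then there are a set $W\ni o$ and a tree $T$ on $W$ with root $o$ such that
\[
\sum_{F'}c_{T\sqcup F'}L_{F'}=0\quad\text{on }\bR^{V\setminus W}\,,
\]
where $F'$ ranges over the forests on $V\setminus W$, and not all the $c_{T\sqcup F'}$ vanish.
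\end{lem}

\begin{proof}
Let $W$ be minimal for inclusion among the vertex sets of the component of $o$ in the forests with $c_F\neq0$. Evaluate the relation at $(t',t''-R)$. Here $t'$ ranges over a bounded subset of $\Omega_o\subset\bR^W$, $t''$ over a bounded subset of $\bR^{V\setminus W}$, and a large number $R$ is subtracted from each coordinate of $t''$. If a vertex outside $W$ has its parent in $W$, then $L_F$ vanishes at these points. Otherwise the component of $o$ in $F$ is contained in $W$, and it equals $W$ if $c_F\ne0$. We obtain
\[
\sum_{T,F'}c_{T\sqcup F'}\,L_T(t')\,L_{F'}(t'')=0\,,
\]
with at least one non-zero coefficient. The bounded sets were arbitrary, so Lemma \ref{lem_trees} concludes the proof.
\end{proof}

Let $V$ be totally ordered. We call a forest on $V$ \emph{normal} if the root of each component is its least vertex.

\begin{prop}\label{prop_independence}
Let $\mu\neq\delta_0$. If $\mu$ is causal, the functions $K_F$, with $F$ ranging over all rooted forests on $V$, are linearly independent. If $\mu$ is symmetric, the functions $K_F$ with $F$ normal are linearly independent.
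\end{prop}

\begin{proof}
In both cases $b>0$. We use induction on $|V|$, the case $V=\emptyset$ being trivial.

Let $\mu$ be causal. Expanding $K=1-L$ expresses $K_F$ as $\pm L_F$ plus a combination of the $L_{F'}$ with $F'$ obtained from $F$ by deleting edges. This transformation is invertible, so the $K_F$ are independent if and only if the $L_F$ are. Take a non-trivial relation between the $K_F$, and let $o$ be a root of a forest which occurs in it. On $\Omega_o$ we have $K_F=0$ unless $o$ is a root of $F$, by causality. Deleting edges preserves this property of $o$. Expanding, we obtain a relation as in Lemma \ref{lem_descent}. Its conclusion contradicts the induction hypothesis.

Let $\mu$ be symmetric. Then $K_F(t)=L_F(-t)$, so it suffices to consider the $L_F$. The least vertex $o$ is a root of every normal forest, and $F'$ is normal whenever $T\sqcup F'$ is. So Lemma \ref{lem_descent} again turns a non-trivial relation into one on a smaller set.
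\end{proof}

To apply this to signatures we polarise. Let $h=\sum_\rho c_\rho\rho\in\cH_n$ with $n\le N$, and let $V=\{1,\dots,n\}$. Each $\rho$ equals $F(\mathbf i)$ for exactly $n!/\varsigma(\rho)$ pairs $(F,\mathbf i)$. Hence
\begin{equation}\label{polar1}
h=\sum_{\mathbf i}\sum_Fa_F(\mathbf i)F(\mathbf i)\,,\qquad a_F(\mathbf i)=\frac{\varsigma(F(\mathbf i))}{n!}\,c_{F(\mathbf i)}\,.
\end{equation}
By \eqref{tree_integral}, $\langle S(\xi),h\rangle$ is the homogeneous polynomial in $\xi$ with kernel $\sum_Fa_F(\mathbf i)K_F(t)$. This kernel is invariant under permutations of the pairs $(i_u,t_u)$. Therefore
\begin{equation}\label{polar2}
h\text{ vanishes on }\Sigma\quad\Longrightarrow\quad\sum_Fa_F(\mathbf i)K_F=0\ \text{ for every }\mathbf i\,.
\end{equation}

\subsection{Symmetric and causal kernels}

\begin{thm}\label{thm_sym}
Let $\mu\ne\delta_0$ be symmetric. Then $\Sigma=\Gsp$, and the limits of the memory rule of $\mu$ are exactly the symplectic $\gamma$-branched rough paths.
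\end{thm}

\begin{proof}
We have $K(t)+K(-t)=1$ almost everywhere, so $\Sigma\subset\Gsp$ by \eqref{leibniz}. If $s$ lies far to the right of $\supp\xi$, the kernel in \eqref{increment} is $K(t-r)-1=-K(r-t)$. Hence $t\mapsto X_{s,-t}(\xi)$ is the lift of the signal $r\mapsto-\xi(-r)$, whose signature is thus $S(\xi)^{-1}$. So $\Sigma$ is a group. By Proposition \ref{prop_group} it only remains to show that $\Gsp\subset\Sigma$.

Since $\Sigma=\exp\fs$ with $\fs$ graded, $\Sigma$ is the common zero set of a family of elements of $\bigcup_{n\le N}\cH_n$. It therefore suffices to show that any $h\in\cH_n$ which vanishes on $\Sigma$ vanishes on $\Gsp$. In the vector space with basis the rooted forests on $\{1,\dots,n\}$, let $\mathcal R$ be the span of the elements $\rho\,(\sigma\tau-\sigma\circ\tau-\tau\circ\sigma)$. The linear map $F\mapsto K_F$ vanishes on $\mathcal R$. So does $F\mapsto\langle g,F(\mathbf i)\rangle$, for every $g\in\Gsp$ and every $\mathbf i$.

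Modulo $\mathcal R$, the root of a component can be moved along an edge, at the cost of a sign and of a forest with fewer edges. So every forest is congruent to a combination of normal forests. By Proposition \ref{prop_independence}, the kernel of $F\mapsto K_F$ is exactly $\mathcal R$. Now \eqref{polar2} gives $\sum_Fa_F(\mathbf i)F\in\mathcal R$ for every $\mathbf i$, and \eqref{polar1} shows that $h$ vanishes on $\Gsp$.
\end{proof}

Our last result holds for all causal kernels. The separation argument in its proof is standard in the theory of semigroups in nilpotent Lie groups, see \cite{HHL}.

\begin{thm}\label{thm_alternative}
Let $\mu\neq\delta_0$ be causal. Then no non-zero polynomial on $G$ vanishes on $\Sigma$. Moreover exactly one of the following statements holds.
\begin{itemize}
\item[i)] $\Sigma=G$, and the rule is universal.
\item[ii)] There is a non-zero primitive element $p$, homogeneous of even degree at most $N$, which is non-negative on $\Sigma$. The bracket $t\mapsto\langle X_{0t},p\rangle$ of every limit is then non-decreasing, and the rule is not universal.
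\end{itemize}
For i) it is necessary that $q_\mu(\omega)=\int\omega^{-1}\sin(\omega s)\mu(ds)$ takes both signs. If $\gamma>1/4$, this is also sufficient.
\end{thm}

\begin{proof}
A polynomial which vanishes on $\Sigma$ has homogeneous components which do so too, by dilation. To treat a component of degree $n$ we may increase $N$ so that $n\le N$. It is then zero by \eqref{polar1}, \eqref{polar2} and Proposition \ref{prop_independence}.

Let $W_m$ be the set of $v\in\fg_m$ such that $\exp(tv)\in\overline\Sigma$ for all $t\ge0$. It is a closed convex cone, by the Lie product formula. If $g\in\overline\Sigma$ and $\log g$ equals $v\in\fg_m$ plus terms of higher degree, then $v\in W_m$. Indeed $(D_{(t/k)^{1/m}}g)^k\to\exp(tv)$ as $k\to\infty$. If $W_m=\fg_m$ for all $m$, then i) holds by Lemma \ref{lem_open} and Proposition \ref{prop_group}.

Otherwise let $m$ be the least degree with $W_m\neq\fg_m$, and let $\lambda$ be a non-zero linear form on $\fg_m$ which is non-negative on $W_m$. The semigroup $\overline\Sigma$ contains the group $\Gamma$ generated by the sets $\exp\fg_j$ with $j<m$. Taking commutators in $\Gamma$, we see that $W_m$ contains the subspaces $[\fg_j,\fg_{m-j}]$. So $\lambda$ vanishes on them. By the Baker--Campbell--Hausdorff formula, $g\mapsto\lambda((\log g)_m)$ is additive on $G$. It is therefore given by a non-zero primitive element $p\in\cH_m$, and it vanishes on $\Gamma$.

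Given $g\in\Sigma$, there is $h\in\Gamma$ such that $\log(hg)$ has no component of degree less than $m$. Its component of degree $m$ lies in $W_m$, so $\langle g,p\rangle=\langle hg,p\rangle\ge0$. If $m$ were odd, invariance under $D_{-1}$ would force $p$ to vanish on $\Sigma$, which we have excluded. The bracket of a limit is non-decreasing by Lemma \ref{lem_necessary}. In particular, if $v\in\fg_m$ and $\langle v,p\rangle<0$, the rough path $\exp((t-s)v)$ is not a limit. This proves the alternative.

If $q_\mu$ has constant sign, then ii) holds with $p=\pm p^{11}$, by \eqref{fourier}. Suppose that $q_\mu$ takes both signs. Long wave packets then give scalar signals $\zeta_\pm$ with $Q(\zeta_\pm)=\pm1$, and $Q(\zeta_\pm u)=\pm uu^\top$ for all $u\in\bR^d$. So no non-zero combination of the $p^{ij}$ is non-negative on $\Sigma$. If $\gamma>1/4$, then $N\le3$, and this excludes ii).
\end{proof}

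\begin{rk}
We do not know whether a change of sign of $q_\mu$ implies universality when $\gamma\le1/4$. Nor have we classified the limits for all measures which are neither causal nor symmetric.
\end{rk}

\end{document}
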